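\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=(\roman*),ref=(\roman*)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}
\newcommand{\step}[2]{\medskip\noindent{\sc Step #1.} (#2).}

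\begin{document}

\title{The continuity points of martingale optimal transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the pairs of marginals at which martingale optimal transport on $\R^d$ is continuous, assuming only finite first moments. To every martingale coupling we attach countably many open convex cells and an explicit set of competing couplings. These competitors are exactly the couplings which survive every perturbation. This yields a formula for the upper semicontinuous envelope of the value, and a necessary and sufficient condition for continuity, for every continuous cost of linear growth. We also find the optimal rates at strictly irreducible pairs. Under the hypotheses of Mattesini and Wiesel, the exponent $(1-1/p)/2$ improves to $1$, and no $p$-th moment is needed. For arbitrary perturbations the optimal exponent is $1-1/p$, with a $p$-th moment required of the limit alone.
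\end{abstract}

\maketitle

\section{Introduction}

By a \emph{pair} we mean two probability measures $\mu\preceq_c\nu$ on $\R^d$ which have finite first moment and are in convex order. Strassen's theorem \cite{Str65} provides a coupling $\pi(dx,dy)=\mu(dx)\pi_x(dy)$ whose kernel $\pi_x$ has barycenter $x$, and we write $\Pi_M(\mu,\nu)$ for the set of these martingale couplings. A \emph{cost} is a continuous function $c$ on $\R^d\times\R^d$ of at most linear growth. The value of the martingale optimal transport problem is
\[
V_c(\mu,\nu):=\min_{\pi\in\Pi_M(\mu,\nu)}\int c\,d\pi .
\]
We compare pairs in the distance $\Delta(\mu,\nu;\mu',\nu'):=W_1(\mu,\mu')+W_1(\nu,\nu')$, and sets of couplings in the Hausdorff distance $d_H$ induced by $W_1$.

The map $V_c$ is always lower semicontinuous. It is continuous for $d=1$ \cite{BP22,Wie23}, but in general not for $d\ge2$ \cite{BrJ22}. Two sufficient conditions were found recently. Mattesini and Wiesel \cite[Theorem~1.4]{MW26} consider pairs $(\mu_n,\nu_n)$ at distance $\Delta_n\to0$ from $(\mu,\nu)$. They assume that $\nu$ is not carried by a hyperplane and that, for a fixed $\kappa\in(0,1)$, there are $\bar\pi_n\in\Pi_M(\mu_n,\nu_n)$ with
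\begin{equation}\label{A}\tag{$A_\kappa$}
\kappa\,\mu_n\otimes\nu_n\le\bar\pi_n\le\kappa^{-1}\mu_n\otimes\nu_n .
\end{equation}
They prove that the values converge. For Lipschitz costs they obtain the rate $\Delta_n^{(1-1/p)/2}$ if the $p$-th moments of $\nu_n$ are bounded, and $\Delta_n^{1/2}$ if the supports are uniformly bounded. Ercan \cite{Erc26} proves convergence along arbitrary sequences if $\mu$ has compact support, $\nu$ is not carried by a hyperplane, and some element of $\Pi_M(\mu,\nu)$ dominates a positive multiple of $\mu\otimes\nu$. In the other direction, Beiglb\"ock, Hasenbichler and Pammer \cite{BHP26} show that irreducibility of the limit does not suffice.

In this article we give a condition which is both necessary and sufficient, and we determine the optimal rates in the settings of \cite{MW26} and \cite{Erc26}.

\subsection{Main results}
We write $m(\xi)$ for the barycenter of a measure $\xi\in\mathcal P_1(\R^d)$. For $\pi\in\Pi_M(\mu,\nu)$, let $S(\pi)$ be the support, in $(\mathcal P_1(\R^d),W_1)$, of the image of $\mu$ under $x\mapsto\pi_x$.

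\begin{definition}\label{def:cells}
Let $\xi_1,\dots,\xi_N\in\mathcal P_1(\R^d)$, where $N\ge2$ and repetitions are allowed. Affine functions $\ell_1,\dots,\ell_N$ are \emph{compatible} with this family if
\[
\ell_i\ge\ell_j\quad\text{on }\supp\xi_i\qquad\text{for all }i,j.
\]
The family is \emph{linked} if this forces $\ell_1=\dots=\ell_N$. Its \emph{hull} is the open set $\inte\conv\bigcup_i\supp\xi_i$. The \emph{cells} of $\pi$ are the connected components of the union of the hulls of all linked families in $S(\pi)$.
\end{definition}

Thus a family is linked if its supports cannot be distributed over two or more regions of a power diagram. The cells are open and convex, see Lemma~\ref{lem:cells}. There are at most countably many, and there may be none.

Convex functions are always proper and lower semicontinuous, with values in $(-\infty,\infty]$. If $\chi$ is convex and finite at $m(\xi)$, respectively on a Borel set $A$, we define the Jensen gaps
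\[
J_\chi(\xi):=\int\chi\,d\xi-\chi(m(\xi)),\qquad G^A_\chi(\pi):=\int_AJ_\chi(\pi_x)\,\mu(dx),
\]
which take values in $[0,\infty]$.

\begin{definition}\label{def:R}
For $\pi\in\Pi_M(\mu,\nu)$, let $\cR(\pi)$ be the set of all $\pi'\in\Pi_M(\mu,\nu)$ such that
\begin{enumerate}[label=(R\arabic*),ref=(R\arabic*)]
\item\label{R1} $\pi'_x=\pi_x$ for $\mu$-a.e.\ $x$ outside the cells of $\pi$;
\item\label{R2} $\int_\Omega\pi'_x\,\mu(dx)=\int_\Omega\pi_x\,\mu(dx)$ for every cell $\Omega$ of $\pi$;
\item\label{R3} $G^\Omega_\chi(\pi')\le G^\Omega_\chi(\pi)$ for every cell $\Omega$ of $\pi$ and every convex $\chi$ which is finite on $\Omega$.
\end{enumerate}
\end{definition}

Given \ref{R2}, condition \ref{R3} only concerns non-integrable functions $\chi$. Note that the definition involves no perturbation of the marginals. Let
\[
\overline V_c(\mu,\nu):=\inf_{\delta>0}\ \sup\big\{V_c(\mu',\nu'):\Delta(\mu,\nu;\mu',\nu')\le\delta\big\}
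\]
denote the upper semicontinuous envelope of $V_c$.

\begin{theorem}\label{thm:main}
Let $(\mu,\nu)$ be a pair on $\R^d$, $d\geq1$.
\begin{enumerate}
\item\label{main1} For every cost $c$,
\[
\overline V_c(\mu,\nu)=\max_{\pi\in\Pi_M(\mu,\nu)}\ \min_{\pi'\in\cR(\pi)}\int c\,d\pi' .
\]
In particular, $V_c$ is continuous at $(\mu,\nu)$ if and only if every set $\cR(\pi)$ contains an optimizer of $V_c(\mu,\nu)$.
\item\label{main2} The following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $V_c$ is continuous at $(\mu,\nu)$ for every cost $c$;
\item $\Pi_M$ is continuous at $(\mu,\nu)$ with respect to $d_H$;
\item $\cR(\pi)=\Pi_M(\mu,\nu)$ for every $\pi\in\Pi_M(\mu,\nu)$.
\end{enumerate}
\end{enumerate}
\end{theorem}

We call a pair \emph{stable} if it satisfies \ref{main2}. For $d=1$ condition (c) always holds, see Remark~\ref{rem:line}. For $d\ge2$ each of \ref{R1}--\ref{R3} can fail, see Section~\ref{sec:examples}.

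Put $C_\nu:=\inte\conv\supp\nu$. A pair is \emph{irreducible} if some $\bar\pi\in\Pi_M(\mu,\nu)$ satisfies $\nu\ll\bar\pi_x$ for $\mu$-a.e.\ $x$; see \cite[Theorem~D.1]{BBST} for other formulations. We call it \emph{strictly irreducible} if in addition $\supp\mu$ is a compact subset of $C_\nu$. This is the terminology of \cite{BHP26}, except that we require $C_\nu\neq\emptyset$.

\begin{corollary}\label{cor:classes}
Let $(\mu,\nu)$ be a pair.
\begin{enumerate}
\item\label{cl1} If $\nu$ is carried by a hyperplane, then $\overline V_c(\mu,\nu)=\max_{\pi\in\Pi_M(\mu,\nu)}\int c\,d\pi$. The pair is stable if and only if it has exactly one martingale coupling.
\item\label{cl2} The pair is stable if it is irreducible and there are a nonempty compact set $K_0\subset C_\nu$ and $\theta\in[0,1)$ such that
\begin{equation}\label{T}\tag{T}
\mu(\R^d\setminus B)\le\theta\,\nu(\R^d\setminus\cl B)\qquad\text{for every open convex set }B\supset K_0 .
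\end{equation}
\item\label{cl3} If $\mu$ and $\nu$ are Gaussian with invertible covariance matrices $\Sigma_\mu\le\Sigma_\nu$, the pair is stable if and only if $\Sigma_\nu-\Sigma_\mu$ is zero or invertible.
\end{enumerate}
\end{corollary}

Strictly irreducible pairs satisfy \eqref{T} with $\theta=0$. They include the limit pairs of \cite{MW26} and \cite{Erc26}, see \cite[Lemmas~2.4 and~2.6, Remark~2.5]{MW26}. For such pairs we obtain rates. Let
\[
\omega_\nu(t):=\sup\Big\{\int(1+|y|)\,d\eta:\ 0\le\eta\le\nu,\ \eta(\R^d)\le t\Big\}.
\]

\begin{theorem}\label{thm:rates}
Let $(\mu,\nu)$ be strictly irreducible.
\begin{enumerate}
\item\label{rate1} For every compact set $K$ with $\supp\mu\subset K\subset C_\nu$ there are $\delta,\Lambda>0$ such that
\[
d_H\big(\Pi_M(\mu',\nu'),\Pi_M(\mu'',\nu'')\big)\le\Lambda\,\Delta(\mu',\nu';\mu'',\nu'')
\]
for any two pairs within distance $\delta$ of $(\mu,\nu)$ whose first marginals are carried by $K$.
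\item\label{rate2} There are $\delta,\Lambda>0$ such that every pair $(\mu',\nu')$ at distance $\Delta\le\delta$ from $(\mu,\nu)$ satisfies
\[
d_H\big(\Pi_M(\mu',\nu'),\Pi_M(\mu,\nu)\big)\le\Lambda\,\omega_\nu(\Delta).
\]
The right-hand side is $O(\Delta^{1-1/p})$ if $\nu$ has a finite $p$-th moment, and $O(\Delta)$ if $\supp\nu$ is bounded.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:MW}
Let $(\mu_n,\nu_n)\to(\mu,\nu)$ satisfy \eqref{A} with a fixed $\kappa$, and let $\nu$ not be carried by a hyperplane. There is $\Lambda>0$ such that, for all large $n$ and all $L$-Lipschitz costs $c$,
\[
d_H\big(\Pi_M(\mu_n,\nu_n),\Pi_M(\mu,\nu)\big)\le\Lambda\Delta_n,\qquad |V_c(\mu_n,\nu_n)-V_c(\mu,\nu)|\le L\Lambda\Delta_n .
\]
\end{corollary}

The exponent $1$ cannot be improved, as one sees by translating both marginals and taking $c(x,y)=x_1$. The exponent $1-1/p$ in Theorem~\ref{thm:rates}\ref{rate2} is also optimal for $d\ge2$, see Example~\ref{ex:sharp}. Our constants come from a compactness argument and are not explicit.

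\subsection{Main steps in the proof of Theorem~\ref{thm:main}}
We show that $\pi'\in\cR(\pi)$ if and only if, for every sequence of martingale couplings $\pi_n\to\pi$, there are martingale couplings $\pi'_n\to\pi'$ with the same marginals as $\pi_n$.

For necessity we sample finitely many kernels of $\pi$ and discretize them. If the resulting family is not linked, a compatible choice of affine functions splits it into classes. Translating each class slightly along the slope of its affine function separates the classes strictly. We repeat this until every group is linked or a single kernel. No martingale coupling of the perturbed marginals can exchange mass between groups, and in the limit this gives \ref{R1}--\ref{R3}.

For sufficiency we use duality inside each cell. For smooth costs the dual potentials can be taken convex, with bounded Jensen gaps. They cannot blow up inside a cell, because a rescaled limit would be affine along a linked family and hence trivial. So they converge to a convex function $\chi$, which need not be integrable. The error in weak duality is then $G^\Omega_\chi(\pi')-G^\Omega_\chi(\pi)$, and \ref{R3} gives it the right sign. The same local bound produces Lipschitz potentials near a strictly irreducible pair, which leads to Theorem~\ref{thm:rates}.

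\subsection{Related literature}
Approximation of all martingale couplings on the line is due to \cite{BJMP22}. That paper and \cite{Erc26} prove convergence in the stronger adapted Wasserstein distance, which we do not treat. The qualitative statement that strictly irreducible pairs are stable is contained in \cite{Erc26}; see in particular Lemma~11.14 there. Quantitative stability for a relaxed entropic problem is studied in \cite{CXZ26}.

Convex pavings for martingale transport were introduced in \cite{GKL19,DMT19,OS17}. Our cells are a variant which records only those connections that persist under perturbation. Pulling overlapping kernels apart is the mechanism of \cite{BrJ22}, and for power diagrams we refer to \cite{Aur87}. The fact that Jensen gaps of non-integrable functions can depend on the coupling, and that this causes instability, is taken from \cite{BHP26}. It underlies \ref{R3}.

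Normalizing convex potentials to obtain compactness goes back to \cite{BJ16,BNT17}, and is used in higher dimensions in \cite{BBST,CMS25}. In particular, \cite{CMS25} proves dual attainment for compactly supported strictly irreducible pairs. Theorem~\ref{thm:rates} needs bounds of this kind which are uniform in the pair and allow unbounded targets. The device of making the potentials convex by adding a function of $y$ to the cost comes from \cite{BLO19}.

\section{Preliminaries}

\subsection{Notation}
The space $\R^d\times\R^d$ carries the distance $|x-x'|+|y-y'|$. A \emph{martingale measure} is a finite positive measure $\rho=\alpha(dx)\rho_x(dy)$ with finite first moment and $m(\rho_x)=x$ for $\alpha$-a.e.\ $x$. The symbols $\Pi_M$, $V_c$ and $G^A_\chi$ extend to this setting, and we omit $A$ if it has full $\alpha$-measure. If $\chi$ is integrable for the second marginal $\beta$, then $G_\chi(\rho)=\int\chi\,d\beta-\int\chi\,d\alpha$. We write $\rho|_A$ for the restriction of $\rho$ to $A\times\R^d$. The notation $\rho_n\to\rho$ means weak convergence together with convergence of the first moments.

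We use three standard facts.
\begin{enumerate}[label=(F\arabic*),ref=(F\arabic*)]
\item\label{F1} Every $\xi\in\mathcal P_1(\R^d)$ is a $W_1$-limit of finitely supported measures $\zeta\preceq_c\xi$, obtained by conditioning on finite partitions. Such a $\zeta$ is carried by $\cl\conv\supp\xi$, and $J_\chi(\zeta)\le J_\chi(\xi)$.
\item\label{F2} Let $\rho_n\to\rho$ weakly and $g_n\ge0$. If $g(z)\le\liminf g_n(z_n)$ for $\rho$-a.e.\ $z$ and all $z_n\to z$, then $\int g\,d\rho\le\liminf\int g_n\,d\rho_n$. This follows from Skorokhod's representation and Fatou's lemma.
\item\label{F3} Convex functions $\chi_n\ge0$ which vanish at a point $z_0$ have a subsequence that epi-converges to a convex function $\chi\ge0$ vanishing at $z_0$. Then $\chi(z)\le\liminf\chi_n(z_n)$ whenever $z_n\to z$, and the convergence is uniform on compact subsets of $\inte\dom\chi$. See \cite[Theorems~7.6 and~7.17]{RW98}.
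\end{enumerate}

\subsection{Basic facts on martingale couplings}
If $(\mu_n,\nu_n)\to(\mu,\nu)$, every sequence $\pi_n\in\Pi_M(\mu_n,\nu_n)$ is relatively compact in $W_1$, with limit points in $\Pi_M(\mu,\nu)$. Hence $\Pi_M(\mu,\nu)$ is compact and $V_c$ is lower semicontinuous, see \cite[Lemma~2.2 and Corollary~2.3]{MW26}.

\begin{lemma}\label{lem:approx}
Let $(\mu_n,\nu_n)\to(\mu,\nu)$ and $\pi'\in\Pi_M(\mu,\nu)$. If
\[
\limsup_nV_c(\mu_n,\nu_n)\le\int c\,d\pi'\qquad\text{for all }c\in C_c^\infty(\R^{2d}),
\]
then $\dist(\pi',\Pi_M(\mu_n,\nu_n))\to0$. If this holds for every $\pi'$, then $\Pi_M(\mu_n,\nu_n)\to\Pi_M(\mu,\nu)$ in $d_H$.
\end{lemma}

\begin{proof}
All the sets $\Pi_M(\mu_n,\nu_n)$ lie in one compact set. If the first claim fails, a subsequence therefore converges in $d_H$ to a compact convex set $\mathcal K$ with $\pi'\notin\mathcal K$. Since $C_c^\infty$ separates finite signed measures, the Hahn--Banach theorem gives $c\in C_c^\infty$ with $\int c\,d\pi'<\min_{\pi\in\mathcal K}\int c\,d\pi$. The right-hand side is the limit of $V_c(\mu_n,\nu_n)$ along the subsequence, a contradiction.

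For the second claim, the $1$-Lipschitz functions $\dist(\cdot,\Pi_M(\mu_n,\nu_n))$ tend to zero uniformly on the compact set $\Pi_M(\mu,\nu)$. Moreover this set contains all limit points of sequences $\pi_n\in\Pi_M(\mu_n,\nu_n)$.
\end{proof}

We also need the following well-known form of duality.

\begin{lemma}\label{lem:dual}
Let $\alpha,\beta$ be the marginals of a martingale measure, $c$ a cost and $\varepsilon>0$. There are continuous $\varphi,\psi$ of linear growth and a bounded continuous $h:\R^d\to\R^d$ such that
\[
\varphi(x)+\langle h(x),y-x\rangle-\psi(y)\le c(x,y)\quad\text{for all }x,y,\qquad\int\varphi\,d\alpha-\int\psi\,d\beta\ge V_c(\alpha,\beta)-\varepsilon .
\]
\end{lemma}

\begin{proof}
The set of all couplings of $\alpha$ and $\beta$ is convex and compact. On it, $\sup_h\int\langle h(x),x-y\rangle\,d\rho$ is $0$ for martingale measures and $+\infty$ otherwise. By the minimax theorem \cite{Sio58}, $V_c(\alpha,\beta)$ is the supremum over $h$ of the classical transport values for the costs $c(x,y)-\langle h(x),y-x\rangle$. Add a multiple of $1+|x|+|y|$ to make such a cost nonnegative, and apply Kantorovich duality \cite[Theorem~5.10]{Vil09}.
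\end{proof}

\subsection{Lower semicontinuity of Jensen gaps}

\begin{lemma}\label{lem:lsc}
Let $\rho_n\to\rho$ be martingale measures. Let $\chi_n\ge0$ be convex functions which epi-converge to $\chi$, and let $O$ be an open set on which $\chi$ and all $\chi_n$ are finite. Then
\[
G^O_\chi(\rho)\le\liminf_nG^O_{\chi_n}(\rho_n).
\]
\end{lemma}

\begin{proof}
For $f\in C_c(O)$ with $0\le f\le1$ we have
\[
G^O_{\chi_n}(\rho_n)\ge\int f(x)\chi_n(y)\,d\rho_n-\int f(x)\chi_n(x)\,d\rho_n .
\]
The second integral converges, since $f\chi_n\to f\chi$ uniformly. Applying \ref{F2} to the first one, we find that the lower limit is at least $\int f(x)J_\chi(\rho_x)\,d\rho$. Now let $f\uparrow\mathbf 1_O$.
\end{proof}

Subtracting an affine function does not change Jensen gaps. So the lemma applies to every constant sequence $\chi_n=\chi$, regardless of sign. Taking $\rho=\delta_{m(\xi)}\otimes\xi$, we see that $J_\chi$ is lower semicontinuous on $\{\xi:m(\xi)\in\inte\dom\chi\}$.

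\section{Cells and the separating perturbation}

\begin{lemma}\label{lem:cells}
\begin{enumerate}
\item\label{c1} The hull of a linked family contains the barycenters of all its members.
\item\label{c2} Every cell $\Omega$ of $\pi$ is open and convex. Each compact subset of $\Omega$ lies in the hull $U\subset\Omega$ of a single linked family in $S(\pi)$.
\item\label{c3} Every cell satisfies $\mu(\Omega)>0$, and $\pi|_\Omega$ is carried by $\Omega\times\cl\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{c1} Suppose that $m(\xi_i)$ is not in the hull. Then there is a non-constant affine function $\ell$ which is nonpositive on all supports and vanishes at $m(\xi_i)$, hence on $\supp\xi_i$. The choice $\ell_i:=\ell$ and $\ell_j:=0$ for $j\ne i$ is compatible, so the family is not linked.

\ref{c2} Consider two linked families whose hulls $U,U'$ intersect. Affine functions compatible with their union equal some $\ell$ on the first family and some $\ell'$ on the second. Since $\ell\ge\ell'$ on $U$ and $\ell'\ge\ell$ on $U'$, they agree on the open set $U\cap U'$. So the union is linked. By connectedness, any two hulls in $\Omega$ are joined by a finite chain of intersecting hulls. They therefore lie in a common hull, which is connected and thus contained in $\Omega$. Hence $\Omega$ is a directed union of hulls, and the claim follows.

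\ref{c3} By \ref{c1}, the open set $\Omega$ contains the barycenter of an element of $S(\pi)$, so $\mu(\Omega)>0$. Let $\xi\in S(\pi)$ with $m(\xi)\in\Omega$, and take a linked family in $S(\pi)$ whose hull $U$ contains $m(\xi)$. Add $\xi$ to this family. Compatible functions consist of one function $\ell$ for the old members and a function $\ell_0$ for $\xi$. The difference $\ell-\ell_0$ is nonnegative on $U$ and nonpositive at $m(\xi)\in U$, so it is zero. Thus the enlarged family is linked. Its hull lies in $\Omega$, which gives $\supp\xi\subset\cl\Omega$. Finally, $\pi_x\in S(\pi)$ for $\mu$-a.e.\ $x$.
\end{proof}

The next lemma says that whatever is not linked can be pulled apart by arbitrarily small translations.

\begin{lemma}\label{lem:separate}
Let $\zeta_1,\dots,\zeta_n$ be finitely supported probability measures and $\varepsilon>0$. There are a partition of $\{1,\dots,n\}$ into groups $I_k$, vectors $v_k$ with $|v_k|\le\varepsilon$, and affine functions $\ell_k$ with the following properties. Each group is a singleton or indexes a linked family, and
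\begin{equation}\label{eq:strict}
\ell_k>\ell_j\quad\text{on }Y_k:=v_k+\bigcup_{i\in I_k}\supp\zeta_i\qquad\text{for all }j\ne k.
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $n$. If $n=1$ or the family is linked, one group suffices. Otherwise take compatible affine functions which are not all equal, and sort the indices into classes according to their function. Let $g_s=\langle a_s,\cdot\rangle+b_s$ be the function of the class $s$. For $s\neq s'$ the difference $g_s-g_{s'}$ is nonzero, nonnegative somewhere and nonpositive somewhere. Hence $a_s\ne a_{s'}$.

Choose $t>0$ with $t|a_s|\le\varepsilon/2$ for all $s$. Translate the class $s$ by $ta_s$ and put $\tilde g_s:=g_s-t|a_s|^2/2$. If $y$ is a support point of the class $s$ and $s'\ne s$, then
\[
(\tilde g_s-\tilde g_{s'})(y+ta_s)=(g_s-g_{s'})(y)+\frac t2|a_s-a_{s'}|^2>0 .
\]
These finitely many inequalities survive further translations of some size $\varepsilon'\in(0,\varepsilon/2]$. Apply the induction hypothesis with $\varepsilon'$ to each translated class, noting that a common translation does not affect whether a family is linked. This yields groups $I_k$, translations, and affine functions $f_k$ which separate the groups within each class. For a group $I_k$ in the class $s$ set $\ell_k:=\tilde g_s+\tau f_k$. Then \eqref{eq:strict} holds for small $\tau>0$.
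\end{proof}

\begin{proposition}\label{prop:nec}
Let $\pi\in\Pi_M(\mu,\nu)$. There are finitely supported martingale couplings $\pi_n\to\pi$, with marginals $(\mu_n,\nu_n)$, such that all limit points of all sequences $\pi'_n\in\Pi_M(\mu_n,\nu_n)$ belong to $\cR(\pi)$.
\end{proposition}

\begin{proof}
\step{1}{Countably many conditions} Fix a countable family of Borel sets which contains $\R^d$, is closed under intersections and generates the Borel $\sigma$-field. Let $\mathcal A$ consist of the cells of $\pi$ and of the intersections of these sets with the complement of the union of the cells. Then \ref{R1} and \ref{R2} hold as soon as $\pi'|_A$ and $\pi|_A$ have the same second marginal for all $A\in\mathcal A$.

In \ref{R3} only the choices $(\Omega,\chi)$ with $G_\chi^\Omega(\pi)<\infty$ matter. By Lemma~\ref{lem:lsc}, each of them defines a closed subset of the separable metric space $\Pi_M(\mu,\nu)$. By Lindel\"of's theorem, \ref{R3} is therefore equivalent to the same condition for a countable family $\mathcal T$ of such $(\Omega,\chi)$.

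\step{2}{Construction} Let $x_1,x_2,\dots$ be independent with law $\mu$, and put $\xi_i:=\pi_{x_i}$. By the law of large numbers we can fix a realization with $\xi_i\in S(\pi)$, $m(\xi_i)=x_i$ and
\begin{equation}\label{eq:lln}
\frac1n\sum_{i\le n,\ x_i\in A}\delta_{x_i}\otimes\xi_i\to\pi|_A,\qquad\frac1n\sum_{i\le n,\ x_i\in\Omega}J_\chi(\xi_i)\to G_\chi^\Omega(\pi)
\end{equation}
for all $A\in\mathcal A\cup\{\R^d\}$ and $(\Omega,\chi)\in\mathcal T$.

Fix $n$, which we partly suppress from the notation. By \ref{F1}, choose finitely supported $\zeta_i\preceq_c\xi_i$ with $W_1(\zeta_i,\xi_i)\le1/n$. Apply Lemma~\ref{lem:separate} with $\varepsilon=1/n$, and put
\[
\rho_k:=\frac1n\sum_{i\in I_k}\delta_{x_i}\otimes\zeta_i .
\]
Let $\pi_n$ be the sum over $k$ of the translates of $\rho_k$ by $(v_k,v_k)$. This is a finitely supported martingale coupling, and $\pi_n\to\pi$.

\step{3}{The groups do not communicate} Let $\pi'_n\in\Pi_M(\mu_n,\nu_n)$ and $F:=\max_k\ell_k$. By \eqref{eq:strict} the sets $\conv Y_k$ are disjoint, and $F=\ell_k$ on $\conv Y_k$. Hence $G_F(\pi_n')=G_F(\pi_n)=0$. For an atom $x\in\conv Y_k$ of $\mu_n$, the kernel $(\pi'_n)_x$ is therefore carried by $\{F=\ell_k\}\cap\supp\nu_n=Y_k$. It follows that $\pi'_n$ is the sum of the translates by $(v_k,v_k)$ of martingale measures $\rho'_k$ having the same marginals as $\rho_k$.

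If $(\zeta_i)_{i\in I_k}$ is linked, so is $(\xi_i)_{i\in I_k}$, because $\supp\zeta_i\subset\cl\conv\supp\xi_i$. By Lemma~\ref{lem:cells}\ref{c1}, the points $x_i$, $i\in I_k$, then lie in one cell. Consequently, for every $A\in\mathcal A$, the set $\{i\le n:x_i\in A\}$ is a union of groups. Let $\sigma_n^A$ be the sum of the $\rho'_k$ over these groups.

\step{4}{Passage to the limit} Suppose that $\pi_n'\to\pi'$ along a subsequence. Then also $\sum_k\rho_k'\to\pi'$. By \eqref{eq:lln}, the marginals of $\sigma_n^A$ converge to those of $\pi|_A$. A limit point of $\sigma_n^A$ is dominated by $\pi'$ and has first marginal $\mathbf 1_A\mu$, so it equals $\pi'|_A$. Hence $\pi'|_A$ and $\pi|_A$ have the same marginals, which gives \ref{R1} and \ref{R2}.

For $(\Omega,\chi)\in\mathcal T$ and large $n$, the function $\chi$ is integrable for the marginals of $\sigma_n^\Omega$. Therefore
\[
G_\chi^\Omega(\sigma_n^\Omega)=\frac1n\sum_{i\le n,\ x_i\in\Omega}J_\chi(\zeta_i)\le\frac1n\sum_{i\le n,\ x_i\in\Omega}J_\chi(\xi_i).
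\]
Lemma~\ref{lem:lsc} and \eqref{eq:lln} now give $G^\Omega_\chi(\pi')\le G_\chi^\Omega(\pi)$, which proves \ref{R3}.
\end{proof}

\section{Approximation inside the cells}

\subsection{Compactness of convex potentials}
We isolate the property of cells that we need, since it can sometimes be checked directly.

\begin{definition}\label{def:rigid}
Let $\Omega$ be open and convex, and let $\rho\neq0$ be a martingale measure carried by $\Omega\times\cl\Omega$. We say that $\Omega$ is \emph{rigid} for $\rho$ if every compact subset of $\Omega$ lies in the interior of a compact convex set $K\subset\Omega$ with the following property. Every convex function $\chi\ge0$ which is bounded on $K$ and satisfies $G_\chi^{\inte\dom\chi}(\rho)=0$ is affine on an open convex set containing $K$.
\end{definition}

\begin{lemma}\label{lem:rigid}
Every cell $\Omega$ of $\pi$ is rigid for $\pi|_\Omega$.
\end{lemma}

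\begin{proof}
By Lemma~\ref{lem:cells}, a given compact subset of $\Omega$ lies in the hull $U\subset\Omega$ of a linked family $\xi_1,\dots,\xi_N$ in $S(\pi)$. Choose a compact convex set $K\subset U$ whose interior contains this subset and all the points $m(\xi_i)$.

Let $\chi$ be as in Definition~\ref{def:rigid}. Then $J_\chi(\pi_x)=0$ for $\mu$-a.e.\ $x\in\inte K$. Since $\xi_i\in S(\pi)$, it is a $W_1$-limit of such kernels, and $J_\chi(\xi_i)=0$ by lower semicontinuity. Let $\ell_i$ be a supporting affine function of $\chi$ at $m(\xi_i)$. The closed set $\{\chi\le\ell_i\}$ carries $\xi_i$, so $\ell_i=\chi\ge\ell_j$ on $\supp\xi_i$. As the family is linked, all $\ell_i$ equal one function $\ell$. By convexity, $\chi=\ell$ on $U$.
\end{proof}

\begin{lemma}\label{lem:bounded}
Let $\Omega$ be rigid for $\rho$, let $z_0\in\Omega$, and let $\rho_n\to\rho$ be martingale measures. Let $\chi_n:\R^d\to[0,\infty)$ be convex with $\chi_n(z_0)=0$ and $\sup_nG_{\chi_n}(\rho_n)<\infty$. Then $(\chi_n)$ is uniformly bounded on compact subsets of $\Omega$.
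\end{lemma}

\begin{proof}
It suffices to consider a set $K$ as in Definition~\ref{def:rigid} with $z_0\in K$. Suppose that $M_n:=\max_K\chi_n\to\infty$ along a subsequence. By \ref{F3} we may assume that $\chi_n/M_n$ epi-converges to a convex function $\chi\ge0$ with $\chi(z_0)=0$ and $\chi\le1$ on $K$. Lemma~\ref{lem:lsc} gives $G_\chi^{\inte\dom\chi}(\rho)=0$. So $\chi$ is affine on an open convex set $U\supset K$. It is nonnegative and vanishes at $z_0$, hence it vanishes on $U$. By \ref{F3}, $\chi_n/M_n\to0$ uniformly on $K$, contradicting the definition of $M_n$.
\end{proof}

\subsection{The upper bound}

\begin{proposition}\label{prop:upper}
Let $\Omega$ be rigid for $\rho$. Let $\rho'$ be a martingale measure with the same marginals as $\rho$, such that $G_\chi(\rho')\le G_\chi(\rho)$ for all convex $\chi$ which are finite on $\Omega$. If $\rho_n\to\rho$ are martingale measures with marginals $(\alpha_n,\beta_n)$, then
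\[
\limsup_nV_c(\alpha_n,\beta_n)\le\int c\,d\rho'\qquad\text{for all }c\in C_c^\infty(\R^{2d}).
\]
\end{proposition}

\begin{proof}
We pass to a subsequence along which $V_n:=V_c(\alpha_n,\beta_n)$ converges to its upper limit.

\step{1}{Convex potentials} Let $w(y):=\lambda\sqrt{1+|y|^2}$, with $\lambda$ so large that $w-c(x,\cdot)$ is convex for every $x$. Take $(\varphi_n,\psi_n,h_n)$ from Lemma~\ref{lem:dual} with $\varepsilon=1/n$, and define
\[
\chi_n(y):=\sup_x\big\{\varphi_n(x)+\langle h_n(x),y-x\rangle-c(x,y)+w(y)\big\},\qquad u_n:=\varphi_n-\chi_n+w .
\]
The function $\chi_n$ is convex and at most $\psi_n+w$, so it is finite with linear growth. Integrating the definition of $\chi_n$ against a measure $\xi$ with $m(\xi)=x$ gives
\begin{equation}\label{eq:u}
u_n(x)\le\int c(x,\cdot)\,d\xi+J_{\chi_n}(\xi)-J_w(\xi).
\end{equation}
The choice $\xi=\delta_x$ shows that $u_n\le\|c\|_\infty$. From $\chi_n-w\le\psi_n$ we obtain
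\begin{equation}\label{eq:Vn}
V_n-\frac1n\le\int u_n\,d\alpha_n-G_{\chi_n}(\rho_n)+G_w(\rho_n).
\end{equation}

\step{2}{A limit potential} We have $G_w(\rho_n)\to G_w(\rho)$, and $V_n$ is bounded. So $G_{\chi_n}(\rho_n)$ is bounded by \eqref{eq:Vn}. Fix $z_0\in\Omega$, and subtract from $\chi_n$ a supporting affine function at $z_0$, leaving $u_n$ unchanged. This affects neither \eqref{eq:u} nor \eqref{eq:Vn}. By Lemma~\ref{lem:bounded} and \ref{F3}, a subsequence of $(\chi_n)$ epi-converges to a convex function $\chi$ which is finite on $\Omega$. The convergence is locally uniform on $\Omega$. By assumption and Lemma~\ref{lem:lsc},
\begin{equation}\label{eq:gaps}
G_\chi(\rho')\le G_\chi(\rho)\le\liminf_nG_{\chi_n}(\rho_n)<\infty .
\end{equation}

\step{3}{Conclusion} Let $x_n\to x\in\Omega$, and let $\xi$ be carried by $\cl\Omega$ with $m(\xi)=x$. We claim that
\begin{equation}\label{eq:ulim}
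\limsup_nu_n(x_n)\le\int c(x,\cdot)\,d\xi+J_\chi(\xi)-J_w(\xi).
\end{equation}
If $\xi$ has finite support in $\Omega$, this follows by applying \eqref{eq:u} to the translate of $\xi$ by $x_n-x$. A general $\xi$ is a $W_1$-limit of measures $\zeta\preceq_c\xi$ with finite support in $\Omega$: use \ref{F1} and then contract slightly towards $x$. Since $J_\chi(\zeta)\le J_\chi(\xi)$ and the other two terms are $W_1$-continuous, \eqref{eq:ulim} follows.

We take $\xi=\rho'_x$ in \eqref{eq:ulim} and apply \ref{F2} to $\|c\|_\infty-u_n$. This gives
\[
\limsup_n\int u_n\,d\alpha_n\le\int c\,d\rho'+G_\chi(\rho')-G_w(\rho').
\]
As $w$ is integrable, $G_w(\rho')=G_w(\rho)$. Together with \eqref{eq:Vn} and \eqref{eq:gaps} we conclude that $\lim V_n\le\int c\,d\rho'$.
\end{proof}

\begin{proposition}\label{prop:suff}
Let $\pi_n\in\Pi_M(\mu_n,\nu_n)$ converge to $\pi\in\Pi_M(\mu,\nu)$. Then every $\pi'\in\cR(\pi)$ is the limit of a sequence $\pi'_n\in\Pi_M(\mu_n,\nu_n)$.
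\end{proposition}

\begin{proof}
Let $\Omega_1,\Omega_2,\dots$ be the cells of $\pi$. For each $k$, let $f^k_n\in C_c(\Omega_k)$ be nonnegative functions increasing to $\mathbf 1_{\Omega_k}$ so slowly that $\rho^k_n:=f_n^k(x)\,\pi_n$ converges to $\pi|_{\Omega_k}$. They exist by a diagonal argument. The $\rho_n^k$ are martingale measures, with marginals $(\alpha^k_n,\beta^k_n)$, and so is $\pi_n-\sum_{k\le N}\rho_n^k$. Thus, for $c\in C_c^\infty$,
\[
V_c(\mu_n,\nu_n)\le\sum_{k\le N}V_c(\alpha_n^k,\beta_n^k)+\int c\,d\Big(\pi_n-\sum_{k\le N}\rho_n^k\Big).
\]
By Lemma~\ref{lem:rigid}, \ref{R2} and \ref{R3}, Proposition~\ref{prop:upper} applies to $\rho=\pi|_{\Omega_k}$ and $\rho'=\pi'|_{\Omega_k}$. With $A_N:=\bigcup_{k\le N}\Omega_k$ we obtain
\[
\limsup_nV_c(\mu_n,\nu_n)\le\int c\,d\pi'|_{A_N}+\int c\,d\pi|_{\R^d\setminus A_N}.
\]
As $A_N$ exhausts the cells, the right-hand side tends to $\int c\,d\pi'$ by \ref{R1}. Lemma~\ref{lem:approx} completes the proof.
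\end{proof}

\section{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:classes}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\ref{main1} Fix $\pi\in\Pi_M(\mu,\nu)$ and take $(\mu_n,\nu_n)$ from Proposition~\ref{prop:nec}. By that proposition and Proposition~\ref{prop:suff}, $\cR(\pi)$ is the set of all limit points of sequences in $\Pi_M(\mu_n,\nu_n)$. In particular it is compact. Choosing optimizers, we get
\[
\overline V_c(\mu,\nu)\ge\liminf_nV_c(\mu_n,\nu_n)\ge\min_{\pi'\in\cR(\pi)}\int c\,d\pi' .
\]
Conversely, take pairs $(\mu_n,\nu_n)\to(\mu,\nu)$ whose values converge to $\overline V_c(\mu,\nu)$. Along a subsequence, some $\pi_n\in\Pi_M(\mu_n,\nu_n)$ converge to a coupling $\pi$. Proposition~\ref{prop:suff} gives $\overline V_c(\mu,\nu)\le\int c\,d\pi'$ for all $\pi'\in\cR(\pi)$. This proves the formula. Since $V_c$ is lower semicontinuous, it is continuous at $(\mu,\nu)$ exactly when $\overline V_c(\mu,\nu)=V_c(\mu,\nu)$.

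\ref{main2} Condition (a) implies (b) by Lemma~\ref{lem:approx}, (b) implies (c) by Proposition~\ref{prop:nec}, and (c) implies (a) by \ref{main1}.
\end{proof}

\begin{lemma}\label{lem:tail}
Let $(\mu,\nu)$ be irreducible and satisfy \eqref{T}. Then $C_\nu$ is rigid for every $\pi\in\Pi_M(\mu,\nu)$. If $\chi$ is convex and finite on $C_\nu$, then $G_\chi(\pi)$ does not depend on $\pi$.
\end{lemma}

\begin{proof}
Taking $B=C_\nu$ in \eqref{T} shows that $\mu(C_\nu)=1$.

\step{1}{Integrability} Let $\chi\ge0$ be convex with $K_0\subset O:=\inte\dom\chi$ and $g:=G_\chi^O(\pi)<\infty$. We show that $\chi\in L^1(\nu)$. Put $B_t:=\{x\in O:\chi(x)<t\}$ and $t_0:=\max_{K_0}\chi$. For $t>t_0$, the open convex set $B_t$ contains $K_0$, and its closure contains $\{\chi<t\}$. So \eqref{T} gives $\mu(\R^d\setminus B_t)\le\theta\,\nu(\chi\ge t)$.

Let $M>0$. By Jensen's inequality, $\int\chi\wedge M\,d\pi_x\le\chi(x)\wedge M+J_\chi(\pi_x)$ for $x\in O$. For all other $x$ the integral is at most $M$. Hence
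\[
\int\chi\wedge M\,d\nu\le g+\int_0^M\mu(\R^d\setminus B_t)\,dt\le g+t_0+\theta\int\chi\wedge M\,d\nu .
\]
Rearranging and letting $M\to\infty$ gives $\int\chi\,d\nu\le(g+t_0)/(1-\theta)$.

\step{2}{Conclusion} If $\chi$ is finite on $C_\nu$ and has a finite gap for one coupling, it is integrable by Step~1. Then all its gaps equal $\int\chi\,d(\nu-\mu)$. This proves the second claim.

For rigidity, take any compact convex $K\subset C_\nu$ whose interior contains $K_0$, and let $\chi$ be as in Definition~\ref{def:rigid}. By Step~1, $\chi$ is integrable. Hence it is finite on $C_\nu$, and $G_\chi(\bar\pi)=G_\chi(\pi)=0$ for the coupling $\bar\pi$ given by irreducibility. Choose $x\in C_\nu$ with $J_\chi(\bar\pi_x)=0$ and $\nu\ll\bar\pi_x$. A supporting affine function at $x$ agrees with $\chi$ on $\supp\nu$, and thus on $C_\nu$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:classes}]
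\ref{cl1} All elements of $S(\pi)$ are carried by the hyperplane. So there are no cells, and $\cR(\pi)=\{\pi\}$ for every $\pi$.

\ref{cl2} Let $(\mu_n,\nu_n)\to(\mu,\nu)$ and $\pi'\in\Pi_M(\mu,\nu)$. Every subsequence has a further subsequence along which some $\pi_n\in\Pi_M(\mu_n,\nu_n)$ converge. By Lemma~\ref{lem:tail} and Proposition~\ref{prop:upper} with $\Omega=C_\nu$, we get $\limsup V_c(\mu_n,\nu_n)\le\int c\,d\pi'$ for all $c\in C_c^\infty$. Now apply Lemma~\ref{lem:approx}.

\ref{cl3} Let $D:=\Sigma_\nu-\Sigma_\mu$, and let $\pi$ be the martingale coupling with kernels $N(x,D)$. If $D=0$, there is only one martingale coupling and the pair is stable. If $D$ is invertible, $\pi$ shows that the pair is irreducible. Moreover $d\mu/d\nu\le1/2$ outside a ball, and $\nu$ does not charge boundaries of convex sets. So \eqref{T} holds.

Finally let $D\ne0$ and $De=0$ with $e\ne0$. Every $\xi\in S(\pi)$ is carried by a hyperplane orthogonal to $e$. In a finite family, a member maximizing $\langle e,m(\xi)\rangle$ therefore has its barycenter outside the hull. By Lemma~\ref{lem:cells}\ref{c1} there are no cells, so $\cR(\pi)=\{\pi\}$. Strassen's theorem applied to $\mu-\mu\wedge\nu\preceq_c\nu-\mu\wedge\nu$ gives a martingale coupling which charges the diagonal. As $\pi$ does not, the pair is not stable.
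\end{proof}

\begin{remark}[The real line]\label{rem:line}
Theorem~\ref{thm:main} recovers the known stability for $d=1$. Let $\chi_z:=(\cdot-z)^+$. If $\xi$ is not a Dirac mass, then $(\xi,\xi)$ is linked, with hull $\{z:J_{\chi_z}(\xi)>0\}$. Conversely, if $z$ lies in the hull of a linked family, some member charges both sides of $z$. Otherwise $0$ and $y\mapsto y-z$ would give a compatible choice. Hence the cells are the components of $\{z:\int\chi_z\,d(\nu-\mu)>0\}$ for every $\pi$, and $\pi_x=\delta_x$ for $\mu$-a.e.\ $x$ outside them. On a cell,
\[
G^\Omega_\chi(\pi)=\int_\Omega\Big(\int\chi_z\,d(\nu-\mu)\Big)\chi''(dz)
\]
does not depend on $\pi$. This gives \ref{R3}, and \ref{R2} follows by taking $\chi$ Lipschitz.
\end{remark}

\section{Proof of Theorem~\ref{thm:rates} and Corollary~\ref{cor:MW}}

\begin{proof}[Proof of Theorem~\ref{thm:rates}]
Let $K$ be as in \ref{rate1}, with diameter $D$, and fix $z_0\in K$. Choose $r>0$ such that the closed $r$-neighborhood $K'$ of $K$ lies in $C_\nu$.

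\step{1}{A uniform bound} There are $\delta,A>0$ with the following property. If $(\mu',\nu')$ is within distance $\delta$ of $(\mu,\nu)$ and $\chi\ge0$ is Lipschitz and convex, then
\begin{equation}\label{eq:poincare}
\chi(z_0)=0\quad\text{and}\quad\int\chi\,d(\nu'-\mu')\le2D+1\qquad\Longrightarrow\qquad\chi\le A\ \text{ on }K'.
\end{equation}
Otherwise there are pairs $(\mu_n,\nu_n)\to(\mu,\nu)$ and such functions $\chi_n$ with $\max_{K'}\chi_n\to\infty$. Along a subsequence, martingale couplings of these pairs converge to some $\pi\in\Pi_M(\mu,\nu)$. Since $C_\nu$ is rigid for $\pi$ by Lemma~\ref{lem:tail}, this contradicts Lemma~\ref{lem:bounded}.

\step{2}{Lipschitz potentials} Let $(\mu',\nu')$ be within distance $\delta$ of $(\mu,\nu)$, with $\mu'(K)=1$. Let $c$ be $1$-Lipschitz and put $\tilde c(x,y):=c(x,y)-c(z_0,y)$. This cost is $1$-Lipschitz in $x$, $2$-Lipschitz in $y$, and bounded by $D$ on $K\times\R^d$. Take $(\varphi,\psi,h)$ from Lemma~\ref{lem:dual} for $\tilde c$, $(\mu',\nu')$ and some $\varepsilon\le1$. Set
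\[
\ell_x(y):=\varphi(x)+\langle h(x),y-x\rangle,\qquad\chi:=\sup_{x\in K}\ell_x,\qquad\psi_1:=\sup_{x\in K}\big(\ell_x-\tilde c(x,\cdot)\big)\le\psi .
\]
Then $\chi$ is Lipschitz and convex, $|\psi_1-\chi|\le D$, and $\varphi\le\chi$ on $K$. Hence
\[
-D-1\le V_{\tilde c}(\mu',\nu')-\varepsilon\le\int\varphi\,d\mu'-\int\psi_1\,d\nu'\le D-\int\chi\,d(\nu'-\mu').
\]
Subtract a supporting affine function of $\chi$ at $z_0$ from each of $\varphi$, $\ell_x$, $\chi$ and $\psi_1$. This preserves the last display, and \eqref{eq:poincare} gives $0\le\chi\le A$ on $K'$.

For $x\in K$, the function $\tilde c(x,\cdot)+\psi_1$ dominates both $\ell_x$ and $-2D$, and it is at most $A+2D$ on $K'$. Let $\hat\ell_x$ be a supporting affine function at $x$ of its convex envelope. Then $\hat\ell_x(x)\ge\varphi(x)$ and $\hat\ell_x\le\tilde c(x,\cdot)+\psi_1$, and the slope of $\hat\ell_x$ is at most $L_0:=(A+4D)/r$. The functions
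\[
\hat\varphi(z):=\sup_{x\in K}\big(\hat\ell_x(z)-|z-x|\big),\qquad\hat\psi(y):=\sup_{x\in K}\big(\hat\ell_x(y)-\tilde c(x,y)\big)
\]
are $(L_0+2)$-Lipschitz on $\R^d$, with $\hat\varphi\ge\varphi$ on $K$ and $\hat\psi\le\psi_1$. If $m(\xi)=z$ and $x\in K$, then
\[
\hat\ell_x(z)=\int\hat\ell_x\,d\xi\le\int\big(\tilde c(z,\cdot)+\hat\psi\big)\,d\xi+|z-x| .
\]
So $\hat\varphi(z)\le\int(\tilde c(z,\cdot)+\hat\psi)\,d\xi$ for all $z\in\R^d$ and all $\xi$ with barycenter $z$.

\step{3}{Proof of \ref{rate1}} Let $(\mu'',\nu'')$ be an arbitrary pair, at distance $\Delta'$ from $(\mu',\nu')$. By Step~2,
\[
V_{\tilde c}(\mu'',\nu'')\ge\int\hat\varphi\,d\mu''-\int\hat\psi\,d\nu''\ge V_{\tilde c}(\mu',\nu')-\varepsilon-(L_0+2)\Delta' .
\]
Let $\varepsilon\to0$ and add back the $1$-Lipschitz function $c(z_0,\cdot)$. With $\Lambda_0:=L_0+3$ we get $V_c(\mu',\nu')\le V_c(\mu'',\nu'')+\Lambda_0\Delta'$. By the Kantorovich--Rubinstein formula and the minimax theorem, every $\pi''\in\Pi_M(\mu'',\nu'')$ satisfies
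\begin{equation}\label{eq:oneside}
\dist\big(\pi'',\Pi_M(\mu',\nu')\big)=\sup_{\operatorname{Lip}(c)\le1}\Big(V_c(\mu',\nu')-\int c\,d\pi''\Big)\le\Lambda_0\Delta' .
\end{equation}
Under the assumptions of \ref{rate1} the two pairs can be exchanged, which proves the claim.

\step{4}{Proof of \ref{rate2}} Now let $K\subset C_\nu$ be the closed $r_0$-neighborhood of $\supp\mu$, for a small $r_0>0$. Let $(\mu',\nu')$ be any pair at a small distance $\Delta$ from $(\mu,\nu)$. By \eqref{eq:oneside}, every element of $\Pi_M(\mu',\nu')$ is within $\Lambda_0\Delta$ of $\Pi_M(\mu,\nu)$. Since $\omega_\nu(t)\ge t$ for $t\le1$, it remains to approximate a given $\pi\in\Pi_M(\mu,\nu)$.

We have $s:=\mu'(\R^d\setminus K)\le\Delta/r_0\le1/2$, and by \ref{rate1} we may assume $s>0$. Take any $\pi'\in\Pi_M(\mu',\nu')$. Conditioning on $x\in K$ and on $x\notin K$, write $\pi'=(1-s)\pi^1+s\pi^2$, where $\pi^i\in\Pi_M(\mu^i,\nu^i)$. For every $\sigma\in\Pi_M(\mu^1,\nu^1)$, the coupling $(1-s)\sigma+s\pi^2$ belongs to $\Pi_M(\mu',\nu')$. Its distance from $\sigma$ is at most
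\[
s\int(|x|+|y|)\,d(\sigma+\pi^2)\le2s\int|y|\,d(\nu^1+\nu^2)=:E .
\]
An optimal coupling of $\nu'$ and $\nu$ carries $s\nu^2\le\nu'$ to a submeasure of $\nu$ with mass $s$. Hence $s\int|y|\,d\nu^2\le\omega_\nu(s)+\Delta$. Also $\nu^1\le2\nu'$, and $\omega_\nu(\tau t)\le\tau\omega_\nu(t)$ for $\tau\ge1$. It follows that $E\le\Lambda_1\omega_\nu(\Delta)$, with $\Lambda_1$ depending only on $(\mu,\nu)$ and $r_0$.

The choice $\sigma=\pi^1$ shows that $(\mu^1,\nu^1)$ is within distance $\Delta+E$ of $(\mu,\nu)$. This is at most $\delta$ for small $\Delta$, because $\omega_\nu(t)\to0$ as $t\to0$. By \ref{rate1} there is $\sigma\in\Pi_M(\mu^1,\nu^1)$ with $W_1(\pi,\sigma)\le\Lambda_0(\Delta+E)$. So $\dist(\pi,\Pi_M(\mu',\nu'))\le\Lambda_0(\Delta+E)+E$, as required. The last assertion of \ref{rate2} follows from H\"older's inequality.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:MW}]
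Let $Z(\nu)$ be the set of barycenters of the probability measures $\xi$ with $\kappa\nu\le\xi\le\kappa^{-1}\nu$. These measures have the same support as $\nu$, so $Z(\nu)\subset C_\nu$. If $\kappa\nu_n\le\xi_n\le\kappa^{-1}\nu_n$, then $(\xi_n)$ is relatively compact in $W_1$, and its limit points satisfy the same bounds with $\nu$. Hence $Z(\nu)$ is compact, and a compact neighborhood $K\subset C_\nu$ of $Z(\nu)$ contains $Z(\nu_n)$ for all large $n$.

By \eqref{A}, $\mu_n$ is carried by $Z(\nu_n)$. The limit pair satisfies \eqref{A} by \cite[Lemma~2.6]{MW26}. So it is irreducible and $\supp\mu\subset Z(\nu)$. Theorem~\ref{thm:rates}\ref{rate1} gives the first estimate, which implies the second.
\end{proof}

\section{Examples}\label{sec:examples}

Our first example shows that a coupling of an irreducible pair may have no cells at all. It also shows that neither \eqref{T} in Corollary~\ref{cor:classes} nor the compactness of $\supp\mu$ in the theorem of \cite{Erc26} can simply be dropped.

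\begin{example}[Failure of \ref{R1}]\label{ex:spiral}
Let $d=2$. For $j\ge0$ let $e_j=(1,0)$ if $j$ is even and $e_j=(0,1)$ if $j$ is odd. Put $x_j:=4^je_j$ and $a_j:=7\cdot8^{-j-1}$, and let $\nu^j$ be uniform on the four points $\pm x_j\pm x_{j+1}$. The measures
\[
\mu:=\sum_j\frac{a_j}2(\delta_{x_j}+\delta_{-x_j}),\qquad\nu:=\sum_ja_j\nu^j
\]
have finite first moment. The kernels $\pi_{\pm x_j}:=\frac12(\delta_{\pm x_j+x_{j+1}}+\delta_{\pm x_j-x_{j+1}})$ define a martingale coupling $\pi$, and $S(\pi)$ consists of these kernels. If $j$ is the largest index in a finite family, the hull lies in $\{|\langle e_j,\cdot\rangle|<4^j\}$ and misses $\pm x_j$. By Lemma~\ref{lem:cells}\ref{c1} there are no cells, so $\cR(\pi)=\{\pi\}$.

On the other hand, the probability measures
\[
\zeta_{\pm x_j}:=\tfrac78\nu^0+\tfrac1{16}\big(\delta_{\pm x_{j+2}+x_{j+1}}+\delta_{\pm x_{j+2}-x_{j+1}}\big)
\]
have barycenters $\pm2x_j$, and $\int\zeta_x\,\mu(dx)=\nu$. Since $\nu$ is centered, $\bar\pi_x:=\frac12(\nu+\zeta_x)$ defines a martingale coupling with $\bar\pi\ge\frac12\mu\otimes\nu$. As $\bar\pi\ne\pi$, the pair is not stable.
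\end{example}

The target mass of a component may depend on the coupling, as observed in \cite{DMT19}. This is the second source of instability.

\begin{example}[Failure of \ref{R2}]
Let $\mu$ be uniform on $(0,\pm1)$. For $t\in(0,1)$ put
\[
\xi_t^\pm:=\tfrac12\delta_{(0,\pm2)}+\tfrac t4\big(\delta_{(1,0)}+\delta_{(-1,0)}\big)+\tfrac{1-t}2\delta_{(0,0)} .
\]
Let $\pi^t$ have the kernels $\xi^+_t$ at $(0,1)$ and $\xi^-_{1-t}$ at $(0,-1)$. Its second marginal does not depend on $t$. Each kernel is linked with itself. No family containing both kernels is linked, since the functions $y\mapsto\pm y_2$ are compatible with it. So the cells are two open triangles, which together carry $\mu$. For $t'\ne t$ the coupling $\pi^{t'}$ violates \ref{R2}, and the pair is not stable.
\end{example}

\begin{remark}[Failure of \ref{R3}]
Theorem~1.5 of \cite{BHP26} provides compactly supported martingale couplings $\pi_n\to\pi$, and a coupling $\pi'$ with the same marginals as $\pi$, which is not a limit of martingale couplings of the marginals of $\pi_n$. There $\nu$ is not carried by a hyperplane, and the kernels of $\pi$ are equivalent to $\nu$ by \cite[Proposition~2.1]{BHP26}. So $C_\nu$ is the only cell of $\pi$ and carries $\mu$, and \ref{R1} and \ref{R2} hold trivially. By Proposition~\ref{prop:suff}, $\pi'$ violates \ref{R3}.
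\end{remark}

Finally we show that the exponent in Theorem~\ref{thm:rates}\ref{rate2} is optimal, even for the value of one bounded Lipschitz cost and a limit satisfying \eqref{A}.

\begin{example}[Optimality of the exponent $1-1/p$]\label{ex:sharp}
Let $d=2$, $p\in(1,\infty)$ and $q:=p/(p-1)$. For $j\ge1$ put $r_j:=4^{q^j}$, $a_j:=4^{-j}r_j^{-p}$ and $t_j:=-2+2^{-j}$. Since $r_{j+1}^{p-1}=r_j^p$, we have
\begin{equation}\label{eq:lacunary}
B:=\sum_{j\ge1}a_jr_j\le\frac13,\qquad\sum_{j>n}a_jr_j\le a_n .
\end{equation}
Let $\eta_0:=\frac12(\delta_{(2,0)}+\delta_{(-2,0)})$ and $\eta_j:=\frac{a_j}2(\delta_{(r_j,t_j)}+\delta_{(-r_j,t_j)})$. For $1\le n\le\infty$, the measure $\beta_n:=\sum_{0\le j<n}\eta_j$ has mass $M_n\in[1,4/3]$ and a barycenter of the form $(0,s_n)$. Put $\alpha_n:=\frac{M_n}2(\delta_{(1,s_n)}+\delta_{(-1,s_n)})$ and
\[
(\mu,\nu):=\frac{(\alpha_\infty,\beta_\infty)}{M_\infty},\qquad(\mu_n,\nu_n):=\frac{(\alpha_n+a_n\delta_{(0,t_n)},\ \beta_n+\eta_n)}{M_{n+1}} .
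\]

We obtain a martingale coupling of $\alpha_n$ and $\beta_n$ by sending $(\pm1,s_n)$ to half of each $\eta_j$ with $1\le j<n$, and to the part of $\eta_0$ with mass $1/2$ and barycenter $(\pm M_n,0)$. Hence all these pairs are in convex order, and $(\mu,\nu)$ satisfies \eqref{A} with $\kappa=1/3$. The measure $\nu$ has a finite $p$-th moment and is not carried by a line, so $(\mu,\nu)$ is strictly irreducible. By \eqref{eq:lacunary}, $\Delta_n=O(a_n)$.

Let $T_b$ be the projection of $\R$ onto $[-b,b]$, and let $c(x,y):=T_1(x_1)T_2(y_1)$. For a martingale coupling $\pi$ of any of these pairs,
\[
\int c\,d\pi=\int x_1^2\,d\pi-\int x_1\big(y_1-T_2(y_1)\big)\,d\pi .
\]
For the limit pair, we may send $(\pm1,s_\infty)$ to all the atoms $(\pm r_j,t_j)$ and to the part of $\eta_0$ with mass $1/2$ and barycenter $(\pm(M_\infty-B),0)$. For $(\mu_n,\nu_n)$, the atom $(0,t_n)$ lies on the lowest horizontal line charged by $\nu_n$, so it uses up all of $\eta_n$. Therefore
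\[
M_\infty V_c(\mu,\nu)\le M_\infty-\sum_{j\ge1}a_j(r_j-2),\qquad M_{n+1}V_c(\mu_n,\nu_n)\ge M_n-\sum_{1\le j<n}a_j(r_j-2).
\]
Since $M_\infty-M_n=O(a_n)$ and $r_n\to\infty$, we obtain for large $n$
\[
V_c(\mu_n,\nu_n)-V_c(\mu,\nu)\ge\tfrac12a_nr_n=\tfrac12\,4^{-n/p}a_n^{1-1/p}.
\]
The numbers $a_n$ decay doubly exponentially. So the left-hand side is not $O(\Delta_n^\gamma)$ for any $\gamma>1-1/p$.
\end{example}

\begin{thebibliography}{99}

\bibitem{Aur87} F.~Aurenhammer. Power diagrams: properties, algorithms and applications. \emph{SIAM J. Comput.} 16, 1987.

\bibitem{BBST} J.~Backhoff-Veraguas, M.~Beiglb\"ock, W.~Schachermayer and B.~Tschiderer. Existence of Bass martingales and the martingale Benamou--Brenier problem in $\R^d$. arXiv:2306.11019.

\bibitem{BP22} J.~Backhoff-Veraguas and G.~Pammer. Stability of martingale optimal transport and weak optimal transport. \emph{Ann. Appl. Probab.} 32, 2022.

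\bibitem{BHP26} M.~Beiglb\"ock, M.~Hasenbichler and G.~Pammer. Bass martingales need not stretch. arXiv:2611.06758, 2026.

\bibitem{BJMP22} M.~Beiglb\"ock, B.~Jourdain, W.~Margheriti and G.~Pammer. Approximation of martingale couplings on the line in the adapted weak topology. \emph{Probab. Theory Related Fields} 183, 2022.

\bibitem{BJ16} M.~Beiglb\"ock and N.~Juillet. On a problem of optimal transport under marginal martingale constraints. \emph{Ann. Probab.} 44, 2016.

\bibitem{BLO19} M.~Beiglb\"ock, T.~Lim and J.~Ob\l\'oj. Dual attainment for the martingale transport problem. \emph{Bernoulli} 25, 2019.

\bibitem{BNT17} M.~Beiglb\"ock, M.~Nutz and N.~Touzi. Complete duality for martingale optimal transport on the line. \emph{Ann. Probab.} 45, 2017.

\bibitem{BrJ22} M.~Br\"uckerhoff and N.~Juillet. Instability of martingale optimal transport in dimension $d\ge2$. \emph{Electron. Commun. Probab.} 27, 2022.

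\bibitem{CMS25} G.~Carlier, H.~Malamut and M.~Sylvestre. Weak optimal transport with moment constraints: constraint qualification, dual attainment and entropic regularization. arXiv:2511.16211, 2025.

\bibitem{CXZ26} H.~Chen, R.~Xu and X.~Zhang. Entropic martingale optimal transport with Wasserstein relaxed marginal constraints. arXiv:2611.08743, 2026.

\bibitem{DMT19} H.~De~March and N.~Touzi. Irreducible convex paving for decomposition of multidimensional martingale transport plans. \emph{Ann. Probab.} 47, 2019.

\bibitem{Erc26} E.~Ercan. Vector balancing in convex order. arXiv:2609.38228, 2026.

\bibitem{GKL19} N.~Ghoussoub, Y.-H.~Kim and T.~Lim. Structure of optimal martingale transport plans in general dimensions. \emph{Ann. Probab.} 47, 2019.

\bibitem{MW26} F.~Mattesini and J.~Wiesel. On the continuity of martingale optimal transport in higher dimensions. arXiv:2611.16429, 2026.

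\bibitem{OS17} J.~Ob\l\'oj and P.~Siorpaes. Structure of martingale transports in finite dimensions. arXiv:1702.08433, 2017.

\bibitem{RW98} R.~T.~Rockafellar and R.~J.-B.~Wets. \emph{Variational Analysis}. Springer, 1998.

\bibitem{Sio58} M.~Sion. On general minimax theorems. \emph{Pacific J. Math.} 8, 1958.

\bibitem{Str65} V.~Strassen. The existence of probability measures with given marginals. \emph{Ann. Math. Statist.} 36, 1965.

\bibitem{Vil09} C.~Villani. \emph{Optimal Transport: Old and New}. Springer, 2009.

\bibitem{Wie23} J.~Wiesel. Continuity of the martingale optimal transport problem on the real line. \emph{Ann. Appl. Probab.} 33, 2023.

\end{thebibliography}

\end{document}
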